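\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Simplifying Weinstein Morse functions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev proved that in dimension at least six the least number of critical points of a Weinstein Morse function exceeds the smooth minimum by at most two, and equals it when the middle homology is non-zero. He asked what happens in dimension four. We prove that for every four-dimensional Weinstein domain the two numbers agree after boundary connected sum with enough copies of $T^*S^2$, and that both then equal $\chi+2\operatorname{rank}\pi_1$. In particular, every simply-connected Weinstein $4$-manifold is a boundary summand of one without $1$-handles. We also show that any smooth simplification that avoids $3$-handles can be matched, up to two critical points, once enough arbitrary Weinstein $2$-handles have been attached. The question without added handles remains open.
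\end{abstract}

\maketitle

\section{Introduction}

For a Weinstein domain $W^{2n}$, let $WCrit(W)$ be the least number of critical points of a Weinstein Morse function in the Weinstein homotopy class of $W$. This is the complexity of Abouzaid and Seidel \cite{AS}. Let $Crit(W)$ be the least number of critical points of a smooth Morse function with $\partial W$ as its regular maximal level set. Clearly $Crit(W)\le WCrit(W)$. For $n\ge 3$, Lazarev \cite[Theorem 1.1]{Laz} proved that
\[
WCrit(W)\le Crit(W)+2,
\]
and that $WCrit(W)=Crit(W)$ if $W$ is smoothly critical, for instance if $H_n(W;\mathbb Z)\neq 0$. His proof uses the Whitney trick and the h-principle for loose Legendrians. Both fail for $n=2$, and he left that case open.

\begin{question}[{\cite[Question 1.4]{Laz}}]\label{q: main}
Does every four-dimensional Weinstein domain satisfy $WCrit(W)\le Crit(W)+2$?
\end{question}

There are two difficulties in dimension four. First, there is no analog of Smale's theorem that computes $Crit(W)$. Second, a smooth handle decomposition of a Weinstein domain need not have a Legendrian realization. Mark, Piccirillo and Vafaee \cite{MPV} found Stein knot traces whose framing exceeds the maximal Thurston--Bennequin number of the knot by an arbitrary amount. Lazarev's methods show that all but one of the attaching circles can be made stabilized \cite[Theorem 1.6]{Laz}, but they do not reduce the number of handles.

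In this paper we prove stable versions, in dimension four, of both the equality and the inequality. From now on all domains are connected and four-dimensional.

\subsection{Minimal presentations after adding spheres}

Write $T^*S^2$ for the standard disk cotangent bundle, and $W\natural\, N\,T^*S^2$ for the boundary connected sum of $W$ with $N$ copies of it. Let $\rho(W)$ be the least number of generators of $\pi_1(W)$. If a Morse function on $W$ has $c_i$ critical points of index $i$, then $c_1\ge \rho(W)$ and $\sum c_i=\chi(W)+2c_1+2c_3$. Hence
\begin{equation}\label{eqn: lower}
\chi(W)+2\rho(W)\le Crit(W)\le WCrit(W).
\end{equation}
Our main result is that both inequalities become equalities after adding spheres.

\begin{theorem}\label{thm: stable}
Let $W^4$ be a Weinstein domain. For all sufficiently large $N$, the domain $W_N=W\natural\, N\,T^*S^2$ is Weinstein homotopic to a domain with one $0$-handle and exactly $\rho(W)$ $1$-handles. Consequently
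\[
WCrit(W_N)=Crit(W_N)=\chi(W)+N+2\rho(W).
\]
\end{theorem}

There is no hypothesis on the fundamental group, the smooth structure or the Weinstein structure of $W$. For $n\ge3$, Lazarev's theorem gives $WCrit=Crit$ after adding a single $T^*S^n$. Theorem \ref{thm: stable} extends this to the remaining dimension, with a number of summands that depends on $W$.

The statement resembles Wall's stabilization by $S^2\times S^2$ \cite{Wall}. However, the usual arguments rely on essential spheres of square $0$ or $\pm1$, and a Weinstein domain contains none. So the smooth half of Theorem \ref{thm: stable} also needs proof. Adding spheres does not erase the symplectic topology of $W$: the symplectic cohomology of $W$ is a direct factor of that of $W_N$ \cite{Cie}.

\begin{corollary}\label{cor: link}
If $W^4$ is a simply-connected Weinstein domain, then for large $N$ the domain $W\natural\, N\,T^*S^2$ is obtained from $B^4_{std}$ by attaching handles along a Legendrian link with $b_2(W)+N$ components.
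\end{corollary}

\begin{example}
Let $Z^4$ be a contractible Weinstein domain that is not diffeomorphic to the ball, such as a sum of any number of Stein corks. Then $Crit(Z)\ge 3$, so the first inequality in \eqref{eqn: lower} is strict. Nevertheless $WCrit(Z\natural\, N\,T^*S^2)=N+1$ for large $N$, just as for $Z=B^4_{std}$.
\end{example}

The closest earlier result that we know is due to Yasui \cite{Yas}. He constructed Legendrian knots in $S^3$ whose traces are boundary sums of a disk bundle over $S^2$ and certain contractible manifolds. Theorem \ref{thm: stable} shows that this absorption of $1$-handles occurs for every Weinstein domain.

The theorem also applies to domains that are not given as boundary sums. Every Weinstein domain is homotopic to the total space of a Lefschetz fibration over the disk \cite{GP}. Repeating the list of vanishing cycles $d$ times gives the $d$-fold cyclic cover $W^{(d)}$ branched along a regular fiber.

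\begin{corollary}\label{cor: lefschetz}
For every Weinstein Lefschetz fibration $W^4\to D^2$ and all sufficiently large $d$, we have $WCrit(W^{(d)})=Crit(W^{(d)})$.
\end{corollary}

\subsection{Spare handles and the bound $+2$}

Next we compare Weinstein and smooth handle moves directly. A Weinstein homotopy never creates a critical point of index $3$. Accordingly, let $Crit'(V)$ be the least number of handles in a smooth decomposition that is obtained from a Weinstein presentation of $V$ with one $0$-handle by the following \emph{smooth} moves: isotopy, handle-slides, and creation or cancellation of pairs of handles of index $1$ and $2$. Then
\[
Crit(V)\le Crit'(V)\le WCrit(V).
\]
To reach the count $Crit'(V)$ we do not need spheres. Any $2$-handles will do.

\begin{theorem}\label{thm: spare}
For every Weinstein domain $V^4$ there is an integer $m\ge0$ with the following properties.
\begin{enumerate}
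\item If $W$ is obtained from $V$ by attaching $N\ge m$ Weinstein $2$-handles along an arbitrary Legendrian link, then
\[
WCrit(W)\le Crit'(V)+N+2.
\]
\item If $X$ has a Weinstein presentation with $c$ handles, of which one has index $0$ and at least $m+1$ have index $2$, then $V\natural X$ has such a presentation with $Crit'(V)+c-1$ handles.
\end{enumerate}
\end{theorem}

In part (1), $Crit'(V)+N$ is the number of handles in a smooth decomposition of $W$. Whenever that decomposition is minimal, we get Lazarev's inequality $WCrit(W)\le Crit(W)+2$. This is the case, for every link with at least $m$ components, if the smooth moves above can remove all the $1$-handles of $V$.

Part (2) can be iterated, and it then gives a statement that involves only $V$.

\begin{corollary}\label{cor: sums}
With $V$ and $m$ as above, the boundary connected sum $\natural^kV$ of $k$ copies of $V$ satisfies
\[
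WCrit(\natural^kV)\le k\,(Crit'(V)-1)+2m+3
\]
for all $k\geq 1$. Moreover,
\[
\lim_{k\to\infty}\frac{WCrit(\natural^kV)}{k}=\lim_{k\to\infty}\frac{Crit'(\natural^kV)}{k}.
\]
\end{corollary}

These results do not settle Question \ref{q: main}, since the number of added handles depends on the domain. We do not know a four-dimensional domain with $WCrit\ne Crit$. Corollary \ref{cor: sums} does restrict how one could be detected. Any lower bound for $WCrit-1$ that is additive under boundary connected sum is already a lower bound for $Crit'-1$.

\subsection{Idea of the proofs}

We start from Lazarev's observation that a handle-slide can put zigzags on an attaching sphere. The theorem of Fuchs and Tabachnikov \cite{FT} takes the place of the h-principle: with enough zigzags, a given smooth isotopy can be made Legendrian.

The Whitney trick is replaced as follows. Sliding parallel strands over the handle of $T^*S^2$ inserts two negative full twists. Such moves preserve linking numbers modulo two, so they cannot locally change a crossing. We show that they can move a clasp along any homotopy of its guiding arc. This is enough to turn the attaching circle of another copy of $T^*S^2$ into a knot that cancels a redundant $1$-handle.

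For Theorem \ref{thm: spare}, we show that a single $2$-handle can supply arbitrarily many zigzags to all the other handles at once. A related use of $1$-handles to raise Thurston--Bennequin numbers goes back to Akbulut and Matveyev \cite{AM}.

Section \ref{sec: background} collects the results that we quote. The proofs are in Section \ref{sec: proofs}.

\section{Background}\label{sec: background}

\subsection{Weinstein presentations}

We write $W\simeq W'$ if $W$ and $W'$ are Weinstein homotopic after pulling back by a diffeomorphism. We write $V\cup H^2_\Lambda$ for the result of attaching $2$-handles to $V$ along a Legendrian link $\Lambda$. Thus $V\natural\, T^*S^2=V\cup H^2_U$, where $U$ is a standard Legendrian unknot in a Darboux ball.

We use the following facts from \cite[Chapter 12]{CE}.
\begin{itemize}
\item Every domain is homotopic to one of the form $W_{sub}\cup H^2_\Lambda$, where $W_{sub}$ is $B^4_{std}$ with $l$ $1$-handles attached. Such a presentation has $\chi(W)+2l$ handles.
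\item Legendrian isotopy of the attaching link preserves the homotopy class, and handles with disjoint attaching regions can be attached in either order.
\item A $2$-handle whose attaching circle meets the belt sphere of a $1$-handle transversely in one point cancels that $1$-handle.
\item If $V\simeq V'$, then any domain obtained from $V$ by attaching $j$ $2$-handles is homotopic to one obtained from $V'$ by attaching $j$ $2$-handles.
\end{itemize}
The last fact lets us ignore handles that are attached later.

For $W=W_{sub}\cup H^2_\Lambda$, let $E$ be the complement in $\partial W_{sub}$ of a small neighborhood of $\Lambda$. It is a contact submanifold of both $\partial W_{sub}$ and $\partial W$. A handle attached to $W$ along a knot in $E$ can be attached before $H^2_\Lambda$.

The next result is needed only for Theorem \ref{thm: spare}.

\begin{theorem}[Eliashberg; see {\cite[Chapter 16]{CE}}]\label{thm: filling}
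A Weinstein domain whose boundary is diffeomorphic to $\#^s S^1\times S^2$, $s\ge0$, is Weinstein homotopic, up to diffeomorphism, to $B^4_{std}$ with $s$ $1$-handles attached.
\end{theorem}

\subsection{Zigzags}

A \emph{tangle} in a compact $3$-manifold $M$ is a properly embedded oriented compact $1$-manifold. Isotopies of tangles are fixed near $\partial M$. For a Legendrian tangle $L$, a \emph{stabilization} of $L$ is the result of adding some zigzags. We write $(S_+S_-)^nL$ for the result of adding $n$ zigzags of each sign to every component. A zigzag can be moved along its component by Legendrian isotopy, and its sign is reversed if the orientation of the strand is reversed.

\begin{theorem}[Fuchs--Tabachnikov]\label{thm: FT}
If Legendrian tangles $L,L'$ in a contact $3$-manifold are smoothly isotopic, then for some $n$ the tangle $(S_+S_-)^nL$ is Legendrian isotopic to a stabilization of $L'$.
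\end{theorem}

See \cite{FT} for $\mathbb R^3$ and \cite[Section 4]{DG} for general contact manifolds. The statement there is for knots. The proof of Fuchs and Tabachnikov is local, realizing the elementary moves of a smooth isotopy one at a time, and it applies equally to tangles. Theorem \ref{thm: stable} uses only the case of a knot.

\subsection{Satellites and handle-slides}

Let $\ell$ be a Legendrian arc. A positive braid $\beta$ on $r$ strands is the front of a Legendrian tangle in $J^1(\ell)$. Scaling this tangle into a standard neighborhood of $\ell$ gives the \emph{satellite} $\beta(\ell)$; see \cite{NT}. Its front consists of $r$ vertical translates of the front of $\ell$, with $\beta$ inserted. The crossings of $\beta$ can be moved along $\ell$, and a Legendrian isotopy of $\ell$ carries $\beta(\ell)$ with it. The satellite of the trivial braid is the \emph{$r$-copy} of $\ell$. We write $\Theta_r$ for the positive full twist on $r$ strands.

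Let $\lambda\subset M$ be a Legendrian knot and let $M_\lambda$ be the result of Legendrian surgery on it. View $\lambda$ as the zero section of its neighborhood in $J^1(S^1)$. Let $J$ be the knot whose front runs just above $\lambda$, passes below $\lambda$ by a zigzag, and returns by a zigzag of the opposite sign. In each zigzag it is the middle branch that crosses $\lambda$. Then $J$ is the push-off of $\lambda$ given by the surgery framing. In $M_\lambda$ it bounds a meridian disk of the surgery torus and has $tb=-1$.

\begin{proposition}[{\cite[Proposition 1]{DG}; see also \cite[Section 2.2]{CEK}}]\label{prop: slide}
Let $\ell$ be a Legendrian arc outside this neighborhood of $\lambda$. Let $\ell\# J$ be the Legendrian connected sum along an arc that reaches $J$ from above, away from its zigzags. Then $\ell$ and $\ell\#J$ are Legendrian isotopic in $M_\lambda$, by an isotopy supported near the connecting arc and the surgery torus.
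\end{proposition}

It follows that $\beta(\ell)$ and $\beta(\ell\#J)$ are Legendrian isotopic in $M_\lambda$. In $M$ itself, where isotopies may cross $\lambda$, we have
\begin{equation}\label{eqn: slide}
\ell\#J=S_+S_-(\ell\#\lambda).
\end{equation}

\section{Proofs of Main Results}\label{sec: proofs}

\subsection{Twist moves}

This subsection is purely topological. Let $K$ be a knot in an oriented $3$-manifold $Y$. Suppose that an oriented cylinder $D^2\times I\subset Y$ meets $K$ in a trivial braid on $r$ strands, where $r=2$ or $3$. The \emph{twist move} $T_r$ replaces this braid by $\Theta_r^{-2}$. The orientations of the strands play no role. We write $K\to K'$ if $K'$ is obtained from $K$ by isotopies and finitely many moves $T_2$ and $T_3$.

We first show that twists of the other sign come for free.

\begin{lemma}\label{lem: inverse}
The inverse of $T_2$ is a composition of four moves $T_2$.
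\end{lemma}

\begin{proof}
Rational tangles in a ball with four marked boundary points are classified by primitive vectors $\pm v\in\mathbb Z^2$. Here $\mathbb Z^2$ is the first homology of the double cover of the boundary sphere branched over the four points. Essential simple closed curves on the four-punctured sphere are likewise classified by primitive vectors $\pm w$.

Each such curve encloses two of the marked points. Apply $T_2$ to the two corresponding strands in a collar of the boundary sphere. A half twist acts on $\mathbb Z^2$ by a transvection, so for a suitable orientation of $\mathbb Z^2$ this move acts on rational tangles by
\[
v\longmapsto v+4\det(v,w)\,w .
\]
Taking $w=(0,1),(1,3),(1,2),(2,3),(1,1)$ in turn gives, up to sign,
\[
(1,0)\mapsto(1,4)\mapsto(3,8)\mapsto(5,8)\mapsto(3,4)\mapsto(1,0).
\]
Choose the basis so that the first step takes the trivial braid to $\Theta_2^{-2}$. The other four steps undo it.
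\end{proof}

The next lemma is a case of the fact that squares of Dehn twists generate a subgroup of the pure braid group containing its commutator subgroup; see Brendle and Margalit \cite{BM}. We include the short computation.

\begin{lemma}\label{lem: conjugate}
Suppose that $K$ and $K'$ agree outside a cylinder, and that inside it they are conjugate elements of the pure braid group $P_3$. Then $K\to K'$.
\end{lemma}

\begin{proof}
Let $A_{12},A_{13},A_{23}$ be the standard generators of $P_3$, so that $\Theta_3=A_{12}A_{13}A_{23}$ is central. Let $R$ be the normal closure of their squares. Each $A_{ij}^2$ is conjugate to $\sigma_1^4$ in the braid group. By Lemma \ref{lem: inverse}, we can therefore multiply our braid by any element of $R$ using moves $T_2$.

In $P_3/R$ we have
\[
\Theta_3^2=(\Theta_3A_{23}^{-1})^2=(A_{12}A_{13})^2=[A_{12},A_{13}].
\]
This element is central, and conjugation by $A_{12}$ inverts it. So it has order at most two. The quotient by it is abelian, because $P_3$ is generated by $A_{12}$, $A_{13}$ and $\Theta_3$. Hence conjugate elements of $P_3$ differ by an element of $R$ or of $R\,\Theta_3^{-2}$. In the second case we use one move $T_3$.
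\end{proof}

A \emph{chord} of $K$ is an embedded arc $a$ that meets $K$ exactly in its two endpoints. Identify a thin neighborhood of $a$ with an oriented cylinder in which $K$ consists of two vertical strands and $a$ is a horizontal segment. Replacing these strands by $\Theta_2^{\pm1}$ is a crossing change along $a$. We call the identification, together with the sign, a \emph{decoration} of $a$. For a system $a=(a_1,\dots,a_s)$ of disjoint decorated chords, $K_a$ denotes the result of all $s$ crossing changes.

Suppose that $K$ is null-homotopic. A generic homotopy to the unknot is a sequence of crossing changes, and each new chord can be pushed off the cylinders of the earlier ones. So $K_b$ is an unknot for some system $b$.

\begin{lemma}\label{lem: chords}
Let $a$ and $b$ be systems of disjoint chords of $K$ such that $a_i$ is homotopic to $b_i$ in $Y$ relative to its endpoints for every $i$. For any decoration of $b$, there is a decoration of $a$ such that $K_b\to K_a$.
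\end{lemma}

\begin{proof}
A generic homotopy from $b$ to $a$ is an isotopy of systems of chords except at finitely many times. At those times a chord passes through $K$, through another chord, or through itself. A passage through a chord can be pushed along that chord and off its end, where it becomes two passages through $K$. We carry the decorations along. So it suffices to treat one passage of one chord through $K$.

At the moment of passage, the chord meets $K$ in three points. A thin neighborhood of it is a cylinder in which $K$ consists of three vertical strands and the chord is a horizontal segment through all three. We choose this identification compatibly with the decoration. The other chords lie outside the cylinder. Just before and just after the passage, the chord goes around the middle strand on opposite sides. The two crossing changes therefore give the braids
\[
\sigma_2\sigma_1^{2\epsilon}\sigma_2^{-1}\qquad\text{and}\qquad\sigma_2^{-1}\sigma_1^{2\epsilon}\sigma_2,
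\]
with the same sign $\epsilon$. These are conjugate by $\sigma_2^2\in P_3$, and Lemma \ref{lem: conjugate} applies.
\end{proof}

The local change in this proof is a form of the $\Delta$-move of Murakami and Nakanishi \cite{MN}. We can now construct the knot that will cancel a $1$-handle.

\begin{proposition}\label{prop: knot}
Let $W=W_{sub}\cup H^2_\Lambda$, and let $S\subset\partial W_{sub}$ be the belt sphere of a $1$-handle. Suppose that $\pi_1(\partial W_{sub}\setminus S)\to\pi_1(W)$ is surjective. Then there is a knot $K\subset E$ such that
\begin{enumerate}
\item in $\partial W_{sub}$, $K$ is isotopic to a knot that meets $S$ transversely in one point;
\item in $\partial W$, we have $U\to K$, where $U$ is the unknot.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\pi_1(\partial W)$ is the quotient of $\pi_1(E)$ by the framed longitudes of $\Lambda$, and $\pi_1(W)$ is the further quotient by the meridians of $\Lambda$. So the kernel of $\pi_1(\partial W)\to\pi_1(W)$ is normally generated by these meridians.

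Let $e$ be an edge of a graph embedded in $E$. A finger move of $e$ across $\Lambda$ is an isotopy of the graph in $\partial W_{sub}$. It multiplies the class of $e$ in $\partial W$ by a conjugate of a meridian or its inverse, and every conjugate can be obtained. Hence finger moves can make $e$ homotopic in $\partial W$, relative to its endpoints, to any path in $\partial W$ to which it is homotopic in $W$. We use this twice.

By the surjectivity hypothesis, there is a knot in $E$ that meets $S$ transversely once and is null-homotopic in $W$. After finger moves it becomes a knot $K_0\subset E$ that is null-homotopic in $\partial W$. The ambient isotopy of $\partial W_{sub}$ takes $S$ to a sphere $S_0$ that meets $K_0$ once. Choose a system $b$ of decorated chords in $\partial W$, with endpoints off $S_0$, such that $(K_0)_b$ is an unknot in $\partial W$.

The complement of $S_0$ in $\partial W_{sub}$ is connected, and its fundamental group surjects onto $\pi_1(W)$. So there are disjoint chords in $E\setminus S_0$ that are homotopic to the $b_i$ in $W$, relative to their endpoints. After finger moves of these chords we get a system $a\subset E$ with each $a_i$ homotopic to $b_i$ in $\partial W$. The ambient isotopy fixes $K_0$ and takes $S_0$ to a sphere $S_1$ that meets $K_0$ once and misses $a$.

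Give $a$ the decoration provided by Lemma \ref{lem: chords}, and set $K=(K_0)_a$, using cylinders contained in $E\setminus S_1$. Then $K$ meets $S_1$ once, which proves (1). In $\partial W$ we have $U=(K_0)_b\to K$, which proves (2).
\end{proof}

\subsection{Adding spheres}

We now realize twist moves by Weinstein homotopies. For Legendrian knots $K,K'\subset\partial W$, write $K\rightsquigarrow K'$ if, for some $N\geq0$, the domain $(W\cup H^2_K)\natural\, N\,T^*S^2$ is Weinstein homotopic to $W\cup H^2_{K'}$ with $N$ further $2$-handles attached. This relation is transitive, because new copies of $T^*S^2$ can be attached before the further handles.

\begin{proposition}\label{prop: realize}
Let $K,K'\subset\partial W$ be Legendrian knots with $K\to K'$ as smooth knots. Then $K\rightsquigarrow K''$ for some stabilization $K''$ of $K'$.
\end{proposition}

\begin{proof}
Suppose that a standard neighborhood of a Legendrian arc $\ell$ meets a Legendrian knot $L$ in the $r$-copy of $\ell$. Write
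\[
(W\cup H^2_L)\natural\,T^*S^2=W\cup H^2_U\cup H^2_L,
\]
with $U$ a standard unknot in a Darboux ball that misses $L$ and this neighborhood. Slide $\ell$, together with its $r$-copy, over $U$ as in Proposition \ref{prop: slide}. Then attach the new handle before $H^2_U$. By \eqref{eqn: slide}, the arc $\ell\#J$ is Legendrian isotopic in $\partial W$ to $S_+S_-(\ell\#U)=S_+S_-\ell$, in the complement of the rest of $L$. So $L\rightsquigarrow L_1$, where $L_1$ is obtained by replacing the $r$-copy of $\ell$ with the $r$-copy of $S_+S_-\ell$.

For $r=1$ this says that $L\rightsquigarrow S_+S_-L$. By Theorem \ref{thm: FT}, the proposition follows when $K$ and $K'$ are smoothly isotopic.

For $r=2$ or $3$, the two zigzags lower the contact framing of $\ell$ by two. So $L_1$ is smoothly the result of applying $T_r$ to $L$. Now suppose that we are given a move $T_r$ on $K$. Smoothly isotope its cylinder to a standard neighborhood of a Legendrian arc, so that the strands become the $r$-copy, and approximate the rest of the knot by a Legendrian. This gives a Legendrian knot smoothly isotopic to $K$. By the previous paragraph, $K\rightsquigarrow L$ for a stabilization $L$ of this knot, and we may put the zigzags outside the cylinder. Then $L\rightsquigarrow L_1$ realizes the move.

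Repeat this for every move in the sequence, and finish with the case of a smooth isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stable}]
Let $g_1,\dots,g_\rho$ generate $\pi_1(W)$, where $\rho=\rho(W)$. For each $i$, attach a $1$-handle $y_i$ to $W$. Then attach a $2$-handle along a Legendrian knot that runs once over $y_i$ and otherwise follows a loop representing $g_i^{-1}$. These pairs cancel. After reordering, we obtain a presentation $W\simeq W_{sub}\cup H^2_\Lambda$ with $1$-handles $x_1,\dots,x_l,y_1,\dots,y_\rho$, in which the $y_i$ already generate the fundamental group. We show by induction on $l$ that the $x_j$ can be removed after adding spheres.

Let $S$ be the belt sphere of $x_l$. Since the $y_i$ generate, Proposition \ref{prop: knot} gives a knot $K\subset E$. Make $K$ Legendrian inside $E$. By property (1), it is smoothly isotopic in $\partial W_{sub}$ to a Legendrian knot that meets $S$ transversely once. By Theorem \ref{thm: FT}, after adding zigzags to $K$ we may assume that it is \emph{Legendrian} isotopic in $\partial W_{sub}$ to such a knot. The same then holds for every further stabilization of $K$, since zigzags can be placed away from $S$.

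Let $U\subset\partial W$ be the standard Legendrian unknot. By property (2) and Proposition \ref{prop: realize}, we have $U\rightsquigarrow K''$ for a stabilization $K''\subset E$ of $K$. Since $W\cup H^2_U=W\natural\,T^*S^2$, this means that for some $N$,
\[
W\natural\,(N+1)\,T^*S^2\ \simeq\ W_{sub}\cup H^2_\Lambda\cup H^2_{K''}\cup(N\text{ further $2$-handles}).
\]
The right-hand side is obtained from $W_{sub}\cup H^2_\Lambda$ by attaching $2$-handles, so the $y_i$ still generate its fundamental group. Because $K''\subset E$, we can attach $H^2_{K''}$ directly to $W_{sub}$. There it cancels $x_l$. The remaining $1$-handles are $x_1,\dots,x_{l-1},y_1,\dots,y_\rho$, which completes the inductive step.

So for some $N_0$ the domain $W_{N_0}$ has a presentation with one $0$-handle and $\rho$ $1$-handles. Adding more spheres adds only $2$-handles, so the same holds for all $N\ge N_0$. This presentation has $\chi(W_N)+2\rho$ handles. Since $\chi(W_N)=\chi(W)+N$ and $\pi_1(W_N)=\pi_1(W)$, the equalities follow from \eqref{eqn: lower}.
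\end{proof}

Corollary \ref{cor: link} is the case $\rho=0$.

\begin{remark}
The same proof applies to a connected Weinstein cobordism $W$ with connected negative boundary. Then $\rho$ is the least number of elements that generate $\pi_1(W)$ together with the image of $\pi_1(\partial_-W)$. In particular, if $\pi_1(\partial_-W)\to\pi_1(W)$ is surjective, then for large $N$ the contact manifold $\partial_+W\,\#\,N(\mathbb{RP}^3,\xi_{std})$ is obtained from $\partial_-W$ by Legendrian surgery alone.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: lefschetz}]
Let $F$ be the fiber and let $c_1,\dots,c_k$ be the vanishing cycles. If $k=0$, then $W^{(d)}=F\times D^2$ has only $0$- and $1$-handles and the claim is clear.

Otherwise, $W^{(d)}$ is obtained from $F\times D^2$ by attaching $d$ blocks of $k$ handles along Legendrian lifts of the $c_i$, and the first block gives $W$. Attach next the $d-1$ remaining handles that correspond to $c_1$. Their attaching circles are Reeb translates of each other in the complement of the first block. If $d\ge2N+1$, we can group $2N$ of them into $N$ pairs with disjoint neighborhoods, each consisting of a knot $c$ and a small Reeb push-off $c'$.

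After surgery on $c$, the knot $c'$ is Legendrian isotopic to a standard Legendrian meridian of $c$ \cite[Proposition 2]{DG}. These meridians are standard unknots in disjoint Darboux balls of $\partial W$. Attaching their handles first shows that $W^{(d)}$ is obtained from $W_N$ by attaching $2$-handles. For $N$ as in Theorem \ref{thm: stable}, it therefore has a presentation with one $0$-handle and $\rho(W)$ $1$-handles. Both $\pi_1(W^{(d)})$ and $\pi_1(W)$ are the quotient of $\pi_1(F)$ by the $c_i$. So this presentation attains the bound \eqref{eqn: lower}.
\end{proof}

\subsection{Spare handles}

So far, each pair of zigzags has cost one copy of $T^*S^2$. We now obtain all the zigzags from a single handle. Repeated slides over one handle do not obviously achieve this, because later strands pass through the zigzags of earlier ones. Instead we slide many strands at once, with a full twist that keeps their zigzags apart.

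\begin{lemma}\label{lem: zigzags}
Let $M$ be a compact connected contact $3$-manifold, $\lambda\subset M$ a Legendrian knot, and $L$ a Legendrian tangle disjoint from $\lambda$. For every $n$, there is a Legendrian tangle $\widetilde L$ outside the surgery torus of $\lambda$ such that
\begin{enumerate}
\item in $M_\lambda$, $\widetilde L$ is Legendrian isotopic to $L$;
\item in $M$, $\widetilde L$ is Legendrian isotopic to $(S_+S_-)^nL^+$ for some Legendrian tangle $L^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following identity between fronts.
\begin{itemize}
\item[$(*)$] The $r$-copy of a cusp, with a positive half twist inserted on one of its two branches, is Legendrian isotopic to $r$ nested cusps without crossings.
\end{itemize}
By symmetry, suppose that the half twist is on the lower branch. Then the lower strand of the top cusp crosses both strands of every other cusp. Pull those $r-1$ cusps, with the crossings among them, back across this strand by Legendrian Reidemeister II and III moves. They now lie inside the top cusp, and $(*)$ follows by induction.

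\emph{Step 1: creating a full twist.} Let $r$ be $2n$ times the number of components of $L$. In a Darboux ball that misses $L\cup\lambda$, draw standard unknots $u_1,\dots,u_r$ whose fronts are disjoint and nested, with $u_1$ innermost. Join the lower edge of each $u_i$ to $L$ by a Legendrian arc whose front leaves $u_i$ downward, crosses the lower edges of $u_{i+1},\dots,u_r$, and does not return. Take these arcs to be disjoint, and form the connected sums along them.

This does not change the Legendrian isotopy class of $L\cup\lambda$. Indeed, the region inside the front of $u_1$ is empty, so $u_1$ can be shrunk and retracted along its arc. The same is then true of $u_2$, and so on. We choose the arcs and the orientations of the $u_i$ so that each component of $L$ contains $n$ upper edges directed to the right and $n$ directed to the left.

Apply $(*)$ in reverse to the left cusps and to the right cusps of the $u_i$, putting both half twists on the upper branch. The upper edges now form the satellite $\Theta_r(\ell)$ of a Legendrian arc $\ell$.

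\emph{Step 2: sliding.} Slide $\ell$ over $\lambda$, along an arc that misses the rest of the tangle. Let $\widetilde L$ be the result of replacing $\Theta_r(\ell)$ by $\Theta_r(\ell\#J)$. Proposition \ref{prop: slide} gives (1).

In $M$, the arc $\ell\#J$ has a zigzag, by \eqref{eqn: slide}. Move one half of $\Theta_r$ to the branch that enters this zigzag, and the other half to the branch that leaves it. Apply $(*)$ at both cusps. We obtain $r$ strands whose fronts are disjoint, each with one zigzag of the same shape. Since there are no crossings, a planar isotopy of the front separates these zigzags. By the choice of directions in Step 1, every component receives $n$ zigzags of each sign. This proves (2).
\end{proof}

Next we record what a smooth simplification provides. A \emph{trivial pair} is a cancelling pair of handles of index $1$ and $2$, attached inside a ball that misses all other handles.

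\begin{lemma}\label{lem: smooth}
Suppose that smooth isotopies and handle-slides turn $V=V_{sub}\cup H^2_\Lambda$ into a decomposition that contains $m$ trivial pairs. Let $B\subset E$ be a small open ball, and let $T$ be a tangle in $\partial V\setminus B$ with distinguished components $T_1,\dots,T_m$. Then $T$ is smoothly isotopic in $\partial V\setminus B$ to a tangle $T'\subset E\setminus B$ with the following property. There are disjoint spheres $S_1,\dots,S_m$ in $\partial V_{sub}\setminus \overline B$ such that $S_j$ meets $T'$ transversely in exactly one point, and this point lies on $T'_j$.
\end{lemma}

\begin{proof}
The conclusion does not depend on the position of $B$, since $E$ is connected. Stated for all $T$, it is a property of the framed link $\Lambda\subset\partial V_{sub}$ up to diffeomorphism. So it is unaffected by isotopies and by slides of $1$-handles.

The property holds for a decomposition with $m$ trivial pairs. These pairs occupy $m$ disjoint balls in $\partial V$. Isotope $T$ off these balls and into $E$, and then slide $T_j$ once over the $2$-handle of the $j$th pair. Take $S_j$ to be the belt sphere of the $1$-handle of that pair.

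It remains to show that the property passes from $\Lambda$ to a link $\Lambda'$ obtained by one $2$-handle slide. Let $G\subset\partial V_{sub}$ be a regular neighborhood of the two components involved and the band, disjoint from $B$. The surgeries on $\Lambda$ and on $\Lambda'$ are identified by a diffeomorphism that is the identity outside $G$. Given $T$, let $T'\subset E$ be the tangle provided for $\Lambda$. By general position, an ambient isotopy supported in $E$ moves $T'$ off the core of the band, and hence off $G$. Carry the spheres along. The resulting tangle and spheres have the required property for $\Lambda'$.
\end{proof}

Both parts of Theorem \ref{thm: spare} follow from the next statement.

\begin{proposition}\label{prop: spare}
Let $V=V_{sub}\cup H^2_\Lambda$ be a Weinstein presentation with $l$ $1$-handles that satisfies the hypothesis of Lemma \ref{lem: smooth}. Let $Q$ be $B^4_{std}$ with $q$ $1$-handles attached. Suppose that $W$ is obtained from $V\natural Q$ by attaching $2$-handles along a Legendrian link with at least $m+1$ components, one of which lies in $\partial Q$. Then $W$ has a Weinstein presentation with one $0$-handle and $l+q-m$ $1$-handles.
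\end{proposition}

\begin{proof}
Let $\lambda$ be the component in $\partial Q$, and let $L=L_1\cup\dots\cup L_m$ consist of $m$ other components. We may ignore the remaining handles. Write $\partial(V\natural Q)=M_V\cup M_Q$, where $M_V=\partial V\setminus B$, and $M_Q$ is the complement of a ball in $\partial Q$ and contains $\lambda$. After a Legendrian isotopy in the complement of $\lambda$, each $L_i$ meets both sides and is transverse to the sphere between them. Let $T=L\cap M_V$, and choose one arc $T_i$ of $T$ on each $L_i$.

Lemma \ref{lem: smooth} gives a tangle $T'\subset E\setminus B$ and spheres $S_1,\dots,S_m$. We may take $T'$ to be Legendrian. By Theorem \ref{thm: FT}, there is an $n$ such that $(S_+S_-)^nT$ is Legendrian isotopic in $M_V$ to a stabilization $T''$ of $T'$. We put its zigzags in $E$, away from the spheres. Note that $n$ does not depend on $L\cap M_Q$.

Apply Lemma \ref{lem: zigzags} in $M_Q$ to $L\cap M_Q$ and $\lambda$, with this $n$. By part (1) of that lemma, the resulting change of $L$ preserves the Weinstein homotopy class of $W$. From now on we attach $H^2_\lambda$ last, so that we may isotope the new link in $\partial(V\natural Q)$. By part (2), we can arrange that each of its arcs in $M_Q$ has $n$ zigzags of each sign. Move these zigzags forward along the link onto the next arc in $M_V$. The part of the link in $M_V$ is now $(S_+S_-)^nT$, and we isotope it to $T''$.

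Call the resulting link $L'$. It misses the handles $H^2_\Lambda$, so we can attach its handles first. Thus $W$ is homotopic to the domain
\[
P=(V_{sub}\natural Q)\cup H^2_{L'}
\]
with further $2$-handles attached. The sphere $S_j$ misses $M_Q$, so it meets $L'$ in exactly one point, which lies on $L_j'$. The sets $L'_j\cup S_j$ therefore have disjoint neighborhoods. Each is a punctured $S^1\times S^2$, and the surgery on $L'_j$ turns it into a ball. By uniqueness of prime decompositions, $\partial P$ is diffeomorphic to $\#^{l+q-m}S^1\times S^2$. Theorem \ref{thm: filling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spare}]
Choose a sequence of smooth moves from a Weinstein presentation of $V$ to a decomposition $\mathcal D$ with $Crit'(V)$ handles. Let $l_0$ be the number of $1$-handles of $\mathcal D$, so that $Crit'(V)=\chi(V)+2l_0$.

We may perform all creations at the start, as trivial Weinstein pairs. We may also omit all cancellations: slide the other handles off the cancelling pair, and keep it as a trivial pair. This gives a Weinstein presentation of $V$ that isotopies and handle-slides turn into $\mathcal D$ together with some number $m$ of trivial pairs. It has $l=l_0+m$ $1$-handles. This is the integer $m$ of the theorem.

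For (1), create one cancelling pair in a ball that misses the attaching link. Apply Proposition \ref{prop: spare}, where $Q$ consists of the new $1$-handle attached to a ball and $\lambda$ is the attaching circle of the new $2$-handle. We get a presentation of $W$ with $l_0+1$ $1$-handles. Its number of handles is
\[
\chi(V)+N+2(l_0+1)=Crit'(V)+N+2.
\]

For (2), apply Proposition \ref{prop: spare} with $Q=X_{sub}$. If $X$ has $q$ $1$-handles, we get a presentation of $V\natural X$ with $l_0+q$ $1$-handles. Its number of handles is
\[
\chi(V)+\chi(X)-1+2(l_0+q)=Crit'(V)+c-1.
\]
Its number of $2$-handles is the sum of those of $\mathcal D$ and $X$, so it is again at least $m+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: sums}]
Present $B^4_{std}$ with one $0$-handle and $m+1$ cancelling pairs, so that $c=2m+3$. Applying Theorem \ref{thm: spare}(2) $k$ times gives the inequality.

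The sequences $a_k=Crit'(\natural^kV)-1$ and $b_k=WCrit(\natural^kV)-1$ are non-negative and subadditive. So both limits exist, and $a_k\le b_k$. The inequality just proved, applied to $\natural^jV$, gives $\lim b_k/k\le a_j/j$ for every $j$. Letting $j\to\infty$ shows that the limits agree.
\end{proof}

\end{document}
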